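\documentclass{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{geometry}
\usepackage[colorlinks=true, linkcolor=black, citecolor=black]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{conjecture}{Conjecture}
\newcommand{\ov}{\overline}
\newcommand{\p}{\partial}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title[Constant holomorphic sectional curvature]{Hermitian fourfolds and pluriclosed manifolds with constant holomorphic sectional curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{53C55 (primary), 53C05 (secondary)}
\keywords{Hermitian manifold; Chern connection; holomorphic sectional curvature; real bisectional curvature; pluriclosed metric}

\begin{abstract}
We study Hermitian metrics whose Chern holomorphic sectional curvature $H$ is a constant $c$. Zhou and Zheng showed that compact threefolds with zero real bisectional curvature are Chern flat, and Tang extended this to all dimensions. We prove that in dimension at most four it suffices to assume that $H=0$ and that the first or the second Chern Ricci curvature is non-positive. By examples of Qin and Tian, this fails from dimension seven on. We also show that the theorem of Zhou--Zheng and Tang holds for all balanced metrics, without compactness. Finally, we settle the constant holomorphic sectional curvature conjecture for pluriclosed metrics in every dimension. Such a metric is K\"ahler if $c\neq 0$, with no global assumption, and it is flat K\"ahler if it is complete and $c=0$.
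\end{abstract}

\maketitle

\section{Introduction and statement of results}

Which compact Hermitian manifolds have constant holomorphic sectional curvature? In the K\"ahler case the answer is classical: they are the complex space forms. The Chern curvature tensor $R$ of a general Hermitian metric has fewer symmetries, and the holomorphic sectional curvature
$$H(X)=R_{X\ov XX\ov X}/|X|^4$$
sees only one of its four components. Work on the question has been guided by the following conjecture.

\begin{conjecture}\label{conj}
A compact Hermitian manifold $(M^n,g)$ with $H$ equal to a constant $c$ is K\"ahler if $c\neq0$, and is Chern flat if $c=0$.
\end{conjecture}

For surfaces this is due to Balas--Gauduchon \cite{BG} and Apostolov--Davidov--Mu\v{s}karov \cite{ADM}. For threefolds it was proved recently by Qin--Tian \cite{QT} when $c\neq0$ and by Chen--Zheng \cite{CZ} when $c=0$, after earlier work of Chen--Li \cite{CL}. Qin and Tian also treated balanced fourfolds with $c\neq 0$, and manifolds in Fujiki's class with $c\leq0$. On the other hand, for each $n\geq7$ they found a compact manifold which is not Chern flat although $H$ and all its Chern Ricci tensors vanish. Their work leaves the case $c=0$ open in dimensions four to six.

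A stronger condition than $H=0$ is the vanishing of the {\em real bisectional curvature} of Yang--Zheng \cite{YZ},
$$B(e,a)=\frac1{|a|^2}\sum_{i,j}R_{i\ov ij\ov j}\,a_ia_j,$$
where $e$ is a unitary frame and $a\neq0$ has non-negative entries. By polarization \cite[\S3]{YZ}, $B=0$ means
\begin{equation}\label{eq:B0}
R_{i\ov jk\ov\ell}+R_{k\ov\ell i\ov j}=0.
\end{equation}
This implies $H=0$. On a compact manifold it also forces all Chern Ricci tensors to vanish and $g$ to be {\em balanced}, that is, $d(\omega^{n-1})=0$ for the K\"ahler form $\omega$ \cite[Theorem 1.4]{YZ}. Zhou and Zheng \cite{ZZ} proved that compact threefolds with $B=0$ are Chern flat. Tang \cite{Tang} proved the same in all dimensions by combining their Bochner formula with an identity of Lin--Ren \cite{LR}.

Our first result keeps only two consequences of $B=0$, and applies in the first dimension in which Conjecture \ref{conj} is open.

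\begin{theorem}\label{thm1}
Let $(M^n,g)$ be a compact Hermitian manifold with $n\leq4$ and $H=0$. If its first or its second Chern Ricci tensor is non-positive, then $g$ is Chern flat.
\end{theorem}

This contains the theorem of \cite{ZZ}. In view of \cite{CZ}, the new case is $n=4$. The examples of \cite{QT} show that the statement is false for $n\geq 7$. We do not know whether it holds for $n=5,6$, or whether the Ricci assumption can be dropped for $n=4$.

Under the full condition $B=0$, compactness turns out to be needed only to ensure that the metric is balanced.

\begin{theorem}\label{thm2}
A balanced Hermitian manifold with $B=0$, of any dimension and not necessarily compact or complete, is Chern flat.
\end{theorem}

Our third result concerns {\em pluriclosed} metrics, those with $\p\ov\p\omega=0$. Rao and Zheng \cite{RZ} verified Conjecture \ref{conj} for the subclass of Bismut K\"ahler-like metrics. For general pluriclosed metrics it was known when $c=0$ and the canonical bundle is pseudoeffective, by Broder--Tang \cite{BT}, and when $c\leq0$ and $M$ is in Fujiki's class \cite{Tang,QT}. We prove it for all $c$ and $n$, with no assumption on the complex manifold.

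\begin{theorem}\label{thm3}
Let $(M^n,g)$ be a pluriclosed Hermitian manifold, not necessarily compact, with $H$ equal to a constant $c$.
\begin{enumerate}
\item If $c\neq0$, then $g$ is K\"ahler.
\item If $c=0$, then near each point there are holomorphic coordinates in which
\begin{equation}\label{eq:model}
g_{k\ov\ell}=\delta_{k\ell}+\sum_i\big(t^\ell_{ik}z_i+\ov{t^k_{i\ell}z_i}\,\big)
\end{equation}
for some constants $t^\ell_{ik}=-t^\ell_{ki}$. If moreover $g$ is complete, then it is K\"ahler and flat.
\end{enumerate}
In particular, Conjecture \ref{conj} holds for all pluriclosed metrics.
\end{theorem}

Each metric \eqref{eq:model} is pluriclosed with $H=0$ near the origin, and it is neither K\"ahler nor Chern flat when $t\neq0$. So completeness cannot be omitted in (2). The proof of Theorem \ref{thm3} rests on a pointwise quadratic identity (Lemma \ref{lem:key}), which becomes a sum of squares in certain directions. A degree argument shows that such directions exist.

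Theorem \ref{thm1} comes from an integral formula that is valid in all dimensions and identifies the obstruction to flatness. We record it separately. In a unitary coframe $\varphi$, put
$$\Theta=\sum R_{i\ov jk\ov\ell}\,\varphi_i\wedge\varphi_k\wedge\ov\varphi_j\wedge\ov\varphi_\ell .$$

\begin{proposition}\label{prop}
Let $(M^n,g)$ be a compact Hermitian manifold with $H=0$ whose first or second Chern Ricci tensor is non-positive. Then
$$\int_M\Big(10|A|^2+6|C|^2+\frac32|N|^2\Big)\frac{\omega^n}{n!}=\int_M\sqrt{-1}\,\Theta\wedge\p\omega\wedge\ov\p\omega\wedge\frac{\omega^{n-5}}{(n-5)!},$$
where the right side means zero if $n\leq4$. Here $R=A+A^*+C$ is the decomposition \eqref{eq:dec}, and $N$ is the part of the derivative of the torsion defined in \eqref{eq:N}.
\end{proposition}

Section 2 fixes the notation and recalls the Bianchi identities. Section 3 proves Proposition \ref{prop} and Theorems \ref{thm1} and \ref{thm2}. Section 4, which is independent of Section 3, proves Theorem \ref{thm3}.

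\section{Preliminaries}

All the statements are elementary for $n=1$, so we assume $n\geq2$. Let $\nabla$ be the Chern connection of $g=\langle\,,\rangle$, with torsion $T$ and curvature $R$, all extended complex linearly. The letters $X,Y,Z,U,V,W$ denote vectors of type $(1,0)$. Under a unitary frame $e$ with dual coframe $\varphi$, write $T(e_i,e_k)=T^\ell_{ik}e_\ell$ and
$$R^{j\ell}_{ik}=R_{i\ov jk\ov\ell}=\langle R_{e_i\ov e_j}e_k,\ov e_\ell\rangle,\qquad\mbox{so that}\quad \ov{R^{j\ell}_{ik}}=R^{ik}_{j\ell}.$$
Repeated letter indices are summed, and indices after a comma denote covariant derivatives. The square norm of a tensor is the sum over all its components, and integrals are taken against $\omega^n/n!$.

The Bianchi identities of the Chern connection read
\begin{align}
T^\ell_{ik,\ov j}&=R^{j\ell}_{ki}-R^{j\ell}_{ik},\label{eq:B1}\\
R^{j\ell}_{ik,m}-R^{j\ell}_{mk,i}&=T^r_{im}R^{j\ell}_{rk},\label{eq:B2}\\
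T^\ell_{ik,m}+T^\ell_{km,i}+T^\ell_{mi,k}&=-\mathcal J^\ell_{ikm},\qquad \mathcal J^\ell_{ikm}:=T^r_{ik}T^\ell_{rm}+T^r_{km}T^\ell_{ri}+T^r_{mi}T^\ell_{rk}.\label{eq:B3}
\end{align}
Let $\nabla'$ and $\nabla''$ be the $(1,0)$ and $(0,1)$ parts of $\nabla$. By \eqref{eq:B3}, the part of $\nabla'T$ that is totally skew in its lower indices is $-\frac13\mathcal J$. Hence
\begin{equation}\label{eq:N}
|\nabla'T|^2=|N|^2+\tfrac19|\mathcal J|^2,\qquad\mbox{where}\quad N^\ell_{ikm}=T^\ell_{ik,m}+\tfrac13\mathcal J^\ell_{ikm}.
\end{equation}
Since the curvature has type $(1,1)$ and $T(X,\ov Y)=0$, on any tensor we have
\begin{equation}\label{eq:comm}
\nabla^2_{X,Y}-\nabla^2_{Y,X}=-\nabla_{T(X,Y)},\qquad \nabla^2_{X,\ov Y}-\nabla^2_{\ov Y,X}=R_{X\ov Y}.
\end{equation}

The four Chern Ricci tensors are
$$\rho^{(1)}_{i\ov j}=R^{jr}_{ir},\qquad\rho^{(2)}_{i\ov j}=R^{rj}_{ri},\qquad\rho^{(3)}_{i\ov j}=R^{jr}_{ri},\qquad\rho^{(4)}_{i\ov j}=R^{rj}_{ir}.$$
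The first two are Hermitian and have the same trace $s$. The last two are adjoint to each other, and they also have equal traces. Gauduchon's torsion form $\eta$ has components $\eta_i=T^r_{ri}$, and it vanishes exactly when $g$ is balanced. We will use the standard formulas
\begin{equation}\label{eq:eta}
\p\omega=\tfrac{\sqrt{-1}}2\,T^r_{pq}\,\varphi_p\wedge\varphi_q\wedge\ov\varphi_r,\qquad
\eta_{i,\ov j}=\rho^{(1)}_{i\ov j}-\rho^{(3)}_{i\ov j},\qquad\int_MV^m_{\ ,m}=\int_M\eta_mV^m.
\end{equation}
The second is a trace of \eqref{eq:B1}, and the third holds for any vector field $V$ on a compact $M$.

Now suppose $H=c$. We split $R$ according to its symmetry in the lower pair and in the upper pair of indices. By polarization, the part symmetric in both pairs is $cS$, where $S^{j\ell}_{ik}=\frac12(g_{i\ov j}g_{k\ov\ell}+g_{i\ov\ell}g_{k\ov j})$. Thus
\begin{equation}\label{eq:dec}
R=cS+A+A^*+C,\qquad (A^*)^{j\ell}_{ik}=\ov{A^{ik}_{j\ell}},
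\end{equation}
where $A$ is skew in the lower pair and symmetric in the upper pair, and $C$ is skew in both. Condition \eqref{eq:B0} says precisely that $H=0$ and $C=0$. Identity \eqref{eq:B1} becomes
\begin{equation}\label{eq:dbarT}
T^\ell_{ik,\ov j}=-2(A+C)^{j\ell}_{ik}.
\end{equation}
Taking the symmetric and skew parts in $j,\ell$, we see that \eqref{eq:B2} remains true when $R$ is replaced by $cS+A$ or by $A^*+C$.

\section{Proof of Theorems \ref{thm1} and \ref{thm2}}

We begin with a reduction that is essentially known, see \cite{YZ,QT}.

\begin{lemma}\label{lem:ric}
Under the assumptions of Proposition \ref{prop}, or those of Theorem \ref{thm2}, we have $\eta=0$, and all four Ricci tensors vanish.
\end{lemma}

\begin{proof}
Since $H=0$, the sum of the four Ricci tensors is zero. So $\rho^{(3)}$ has trace $-s$. In the setting of Proposition \ref{prop} we have $s\leq0$, while \eqref{eq:eta} gives $2\int_Ms=\int_M|\eta|^2$. Hence $\eta=0$ and $s=0$, and whichever of $\rho^{(1)}$, $\rho^{(2)}$ is non-positive must vanish. In the setting of Theorem \ref{thm2}, $\eta=0$ is assumed, and $\rho^{(2)}=-\rho^{(1)}$ by \eqref{eq:B0}. In both settings \eqref{eq:eta} gives $\rho^{(1)}=\rho^{(3)}=\rho^{(4)}$, so $\rho^{(2)}=-3\rho^{(1)}$. The lemma follows.
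\end{proof}

For the rest of this section we assume $H=0$ and the conclusion of Lemma \ref{lem:ric}. Then every contraction of an upper with a lower index in $T$, $A$, $A^*$ or $C$ is zero. In particular $T^\ell_{im,\ov m}=0$ by \eqref{eq:dbarT}. Define three functions by
$$\alpha=T^r_{im}A^{m\ell}_{rk}\,\ov{T^\ell_{ik}},\qquad\beta=T^r_{im}C^{m\ell}_{rk}\,\ov{T^\ell_{ik}},\qquad\zeta=C^{rm}_{ik}T^\ell_{rm}\ov{T^\ell_{ik}}.$$
When $C=0$, the first and third formulas of the next lemma amount to computations in \cite{ZZ} and \cite{Tang}, respectively.

\begin{lemma}\label{lem:div}
At every point we have
\begin{align}
\big(A^{m\ell}_{ik}\,\ov{T^\ell_{ik}}\big)_{,m}&=\alpha-2|A|^2,\label{eq:d1}\\
\big(C^{m\ell}_{ik}\,\ov{T^\ell_{ik}}\big)_{,m}&=\beta-\ov\alpha-2|C|^2,\label{eq:d2}\\
\mathcal J^\ell_{ikm,\ov m}\,\ov{T^\ell_{ik}}&=2\zeta+4\alpha+4\beta.\label{eq:d3}
\end{align}
\end{lemma}

\begin{proof}
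Contract $j$ with $m$ in \eqref{eq:B2}, written for $A$ and for $A^*+C$. Since all traces vanish, we get
$$A^{m\ell}_{ik,m}=T^r_{im}A^{m\ell}_{rk},\qquad(A^*+C)^{m\ell}_{ik,m}=T^r_{im}(A^*+C)^{m\ell}_{rk}.$$
Multiply both equations by $\ov{T^\ell_{ik}}$. The derivative of $A^*$ drops out because it is symmetric in $i,k$. The conjugate of the remaining $A^*$ term is $\ov{T^r_{im}}A^{rk}_{m\ell}T^\ell_{ik}$, which equals $-\alpha$, as one sees by exchanging the names $r\leftrightarrow\ell$ and $k\leftrightarrow m$. Therefore
$$A^{m\ell}_{ik,m}\ov{T^\ell_{ik}}=\alpha,\qquad C^{m\ell}_{ik,m}\ov{T^\ell_{ik}}=\beta-\ov\alpha.$$
Now \eqref{eq:d1} and \eqref{eq:d2} follow from \eqref{eq:dbarT} and the orthogonality of $A$ and $C$.

Next, using $T^\ell_{im,\ov m}=0$ and then \eqref{eq:dbarT}, we find
\begin{align*}
\mathcal J^\ell_{ikm,\ov m}&=T^r_{ik,\ov m}T^\ell_{rm}+T^r_{km}T^\ell_{ri,\ov m}+T^r_{mi}T^\ell_{rk,\ov m}\\
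&=2C^{rm}_{ik}T^\ell_{rm}-2T^r_{km}(A+C)^{m\ell}_{ri}+2T^r_{im}(A+C)^{m\ell}_{rk}.
\end{align*}
Pairing with $\ov{T^\ell_{ik}}$ gives \eqref{eq:d3}.
\end{proof}

The dimension enters only through the next lemma. A related wedge product, involving the torsion alone, was computed in \cite{LR} and used in \cite{Tang}.

\begin{lemma}\label{lem:wedge}
If $n\leq4$, then $4\beta-\zeta=0$. If $n\geq5$, then
$$(4\beta-\zeta)\,\frac{\omega^n}{n!}=\sqrt{-1}\,\Theta\wedge\p\omega\wedge\ov\p\omega\wedge\frac{\omega^{n-5}}{(n-5)!}.$$
\end{lemma}

\begin{proof}
Let $\delta^{ikpqm}_{j\ell uvr}$ be the $5\times5$ determinant of Kronecker symbols, and put
$$E=\delta^{ikpqm}_{j\ell uvr}\,C^{j\ell}_{ik}\,T^r_{pq}\,\ov{T^m_{uv}}.$$
Expand the determinant as a signed sum over matchings of $(i,k,p,q,m)$ with $(j,\ell,u,v,r)$. As $C$ and $T$ are trace free, a matching contributes nothing if it joins two indices of the same factor. The remaining matchings are of two kinds, and by skew-symmetry those of the same kind contribute equally.

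If $m$ is joined to $r$, then $\{i,k\}$ is joined to $\{u,v\}$ and $\{p,q\}$ to $\{j,\ell\}$. There are $4$ such matchings, and each contributes $\zeta$.

Otherwise $m$ is joined to one of $j,\ell$, and the other of these is joined to one of $p,q$. The index $r$ is joined to one of $i,k$, and the two indices left over are joined to $u,v$. There are $16$ such matchings. One of them is the even permutation $(j,\ell,u,v,r)=(m,p,k,q,i)$, which contributes $C^{mp}_{ik}T^i_{pq}\ov{T^m_{kq}}=-\beta$.

Thus $E=4\zeta-16\beta$. For $n\leq4$ the determinant vanishes identically, which proves the first claim. For $n\geq5$, write $\varphi_{ikpqm}=\varphi_i\wedge\varphi_k\wedge\varphi_p\wedge\varphi_q\wedge\varphi_m$. Only the component $C$ of $R$ contributes to $\Theta$, so \eqref{eq:eta} gives
$$\Theta\wedge\p\omega\wedge\ov\p\omega=-\tfrac14\,C^{j\ell}_{ik}\,T^r_{pq}\,\ov{T^m_{uv}}\ \varphi_{ikpqm}\wedge\ov{\varphi_{j\ell uvr}}.$$
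The second claim now follows from
\[\sqrt{-1}\,\varphi_{ikpqm}\wedge\ov{\varphi_{j\ell uvr}}\wedge\frac{\omega^{n-5}}{(n-5)!}=\delta^{ikpqm}_{j\ell uvr}\,\frac{\omega^n}{n!}.\qedhere\]
\end{proof}

\begin{proof}[{\bf Proof of Proposition \ref{prop}}]
Since $\eta=0$, divergences integrate to zero. Write $\|\cdot\|$ for the $L^2$ norm. From \eqref{eq:d1} and \eqref{eq:d2} we get
\begin{equation}\label{eq:ab}
\int_M\alpha=2\|A\|^2,\qquad\int_M\beta=2\|A\|^2+2\|C\|^2.
\end{equation}
By \eqref{eq:B3}, integration by parts, \eqref{eq:d3} and \eqref{eq:ab},
$$\tfrac13\|\mathcal J\|^2=-\int_M\mathcal J^\ell_{ikm}\ov{T^\ell_{ik,m}}=\int_M\mathcal J^\ell_{ikm,\ov m}\ov{T^\ell_{ik}}=2\int_M\zeta+16\|A\|^2+8\|C\|^2.$$
As $\rho^{(2)}=0$, formula \eqref{eq:comm} gives $T^\ell_{ik,m\ov m}=T^\ell_{ik,\ov mm}$. Pairing this with $\ov{T^\ell_{ik}}$ and integrating by parts, we obtain
$$\|\nabla'T\|^2=\|\nabla''T\|^2=4\|A\|^2+4\|C\|^2.$$
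Substituting the last two formulas into \eqref{eq:N} yields
$$\int_M\zeta=2\|C\|^2-2\|A\|^2-\tfrac32\|N\|^2.$$
Together with \eqref{eq:ab}, this gives
$$\int_M(4\beta-\zeta)=10\|A\|^2+6\|C\|^2+\tfrac32\|N\|^2,$$
and Lemma \ref{lem:wedge} finishes the proof.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{thm1}}]
For $n\leq4$, Proposition \ref{prop} gives $A=C=0$. Hence $R=0$ by \eqref{eq:dec}.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{thm2}}]
Here $C=0$, so $\beta=0$, and \eqref{eq:d2} shows that $\alpha=0$ pointwise. Write \eqref{eq:B2} for $A^*$ and sum cyclically over $i,m,k$. The left side cancels because $A^*$ is symmetric in its lower indices, so
$$T^r_{im}(A^*)^{j\ell}_{rk}+T^r_{mk}(A^*)^{j\ell}_{ri}+T^r_{ki}(A^*)^{j\ell}_{rm}=0.$$
Contract $j$ with $i$ and $\ell$ with $m$. The last two terms then contain traces of $A^*$ and vanish. Conjugating the first term gives $A^{rk}_{im}\ov{T^r_{im}}=0$ for every $k$. So the vector field whose divergence is taken in \eqref{eq:d1} is identically zero, and $2|A|^2=\alpha=0$. Hence $R=0$.
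\end{proof}

\section{Proof of Theorem \ref{thm3}}

In this section $H=c$, and nothing is assumed about $\eta$ or the Ricci tensors. Put $F=cS+A$, and regard it as a bilinear map with values in symmetric tensors, $F(U,V)^{j\ell}=U^iV^kF^{j\ell}_{ik}$. Note that $F(Z,Z)^{j\ell}=cZ^jZ^\ell$. Also put
$$P(X,Y)=(\nabla_XT)(X,Y)+\tfrac12\,T(X,T(X,Y)).$$

The first lemma does not need $g$ to be pluriclosed. It is the integrability condition for the transport equation \eqref{eq:transport} below. That equation is used in \cite{CZ} for $c=0$, and the same Bianchi system underlies the local results of \cite{QT}. We include a proof in the form that we need.

\begin{lemma}\label{lem:int}
For any $X$ and $Y$, with $Z=T(X,Y)$, we have
\begin{equation}\label{eq:int}
F(P(X,Y),Y)+F(P(Y,X),X)+\tfrac32F(Z,Z)=0.
\end{equation}
\end{lemma}

\begin{proof}
The bilinear map $\nabla_WF=\nabla_WA$ is skew, and \eqref{eq:B2} says that
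\begin{equation}\label{eq:BF}
(\nabla_WF)(U,V)-(\nabla_UF)(W,V)=F(T(U,W),V).
\end{equation}
Solving the three cyclic versions of this equation gives
\begin{equation}\label{eq:transport}
2(\nabla_WF)(U,V)=F(T(U,W),V)-F(T(V,W),U)+F(T(U,V),W).
\end{equation}
In particular, $(\nabla_YF)(X,Y)=F(Z,Y)$ and $(\nabla_XF)(X,Y)=F(Z,X)$. Differentiate these two tensor identities along $X$ and $Y$ respectively, and subtract. By \eqref{eq:comm},
\begin{align*}
-(\nabla_ZF)(X,Y)={}&F((\nabla_XT)(X,Y),Y)-F((\nabla_YT)(X,Y),X)\\
&+(\nabla_XF)(Z,Y)-(\nabla_YF)(Z,X).
\end{align*}
The second line equals $F(Z,Z)$ by \eqref{eq:BF}. Evaluating the left side by \eqref{eq:transport}, we get \eqref{eq:int}.
\end{proof}

The next identity is the main step of the proof.

\begin{lemma}\label{lem:key}
If $g$ is pluriclosed, then under any unitary frame
\begin{equation}\label{eq:key}
\frac14|P(e_1,e_2)|^2+\sum_{r=1}^n\Big(|A^{11}_{2r}|^2+|A^{12}_{1r}|^2-2\re\big(A^{11}_{1r}\,\ov{A^{12}_{2r}}\big)\Big)=\frac{9c}8\,|T^1_{12}|^2.
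\end{equation}
\end{lemma}

\begin{proof}
Fix a point $p$. Denote the sum over $r$ in \eqref{eq:key} by $Q$, and put $\lambda=T^1_{12}$ and $w=\re A^{12}_{12}$. In holomorphic coordinates set
$$\gamma_{ik\ov\ell}=\tfrac12(\p_ig_{k\ov\ell}+\p_kg_{i\ov\ell}).$$
After a linear and a quadratic change of coordinates, we may assume that $\p_i=e_i$ and $\gamma=0$ at $p$. The coordinate components of the curvature are
$$R^{j\ell}_{ik}=R_{i\ov jk\ov\ell}=-\p_i\p_{\ov j}g_{k\ov\ell}+g^{r\ov q}\,\p_ig_{k\ov q}\,\p_{\ov j}g_{r\ov\ell}.$$
At $p$ the last term is skew in $i,k$ and in $j,\ell$. The pluriclosed condition says that the part of $\p_i\p_{\ov j}g_{k\ov\ell}$ which is skew in both pairs vanishes. So at $p$ we have
\begin{equation}\label{eq:jets}
\p_ig_{k\ov\ell}=\tfrac12T^\ell_{ik},\qquad\p_i\p_{\ov j}g_{k\ov\ell}=-(cS+A+A^*)^{j\ell}_{ik},\qquad\p_{\ov j}\gamma_{ik\ov\ell}=-(cS+A^*)^{j\ell}_{ik}.
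\end{equation}
Symmetrizing the curvature formula in both pairs, we get on the whole chart
\begin{equation}\label{eq:H}
\tfrac12\big(\p_{\ov j}\gamma_{ik\ov\ell}+\p_{\ov\ell}\gamma_{ik\ov j}\big)=G^{j\ell}_{ik}-cS^{j\ell}_{ik},\qquad G^{j\ell}_{ik}:=g^{r\ov q}\,\gamma_{ik\ov q}\,\ov{\gamma_{j\ell\ov r}}.
\end{equation}
We apply to \eqref{eq:H} the constant coefficient operator
$$Lu=\p_2\p_{\ov2}\,u^{11}_{11}-\p_2\p_{\ov1}\,u^{12}_{11}-\p_1\p_{\ov2}\,u^{11}_{12}+\p_1\p_{\ov1}\,u^{12}_{12}.$$
It is the composition of $u\mapsto\p_2u_{11}-\p_1u_{12}$ on the lower pair with the conjugate operator on the upper pair.

{\em The left side.} From the definition of $\gamma$,
\begin{equation}\label{eq:hook}
\p_2\gamma_{11\ov\ell}-\p_1\gamma_{12\ov\ell}=-\tfrac12\,\p_1\big(\p_1g_{2\ov\ell}-\p_2g_{1\ov\ell}\big).
\end{equation}
Doing the same in the upper pair, we see that $L$ sends the left side of \eqref{eq:H} to
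$$\tfrac14\,\p_1\p_{\ov1}\big(\p_1\p_{\ov1}g_{2\ov2}-\p_1\p_{\ov2}g_{2\ov1}-\p_2\p_{\ov1}g_{1\ov2}+\p_2\p_{\ov2}g_{1\ov1}\big).$$
This is zero since $\p\ov\p\omega=0$. Hence $LG=c\,LS$.

{\em The term $LG$.} Since $\gamma(p)=0$, each factor $\gamma$ must receive one derivative. So at $p$,
$$LG=\sum_r\Big(|\p_2\gamma_{11\ov r}-\p_1\gamma_{12\ov r}|^2+|\p_{\ov2}\gamma_{11\ov r}|^2+|\p_{\ov1}\gamma_{12\ov r}|^2-2\re\big(\p_{\ov1}\gamma_{11\ov r}\,\ov{\p_{\ov2}\gamma_{12\ov r}}\big)\Big).$$
The right side of \eqref{eq:hook} is $-\frac12\p_1\langle T(\p_1,\p_2),\p_{\ov\ell}\rangle$. At $p$ we have $\nabla_{\p_1}\p_1=0$, $\nabla_{\p_1}\p_2=\frac12T(e_1,e_2)$ and $\nabla_{\p_1}\p_{\ov\ell}=0$. Therefore
\begin{equation}\label{eq:P}
\p_2\gamma_{11\ov r}-\p_1\gamma_{12\ov r}=-\tfrac12\langle P(e_1,e_2),\ov e_r\rangle.
\end{equation}
By \eqref{eq:jets}, the other derivatives are
\begin{align*}
-\p_{\ov2}\gamma_{11\ov r}&=\ov{A^{11}_{2r}},&-\p_{\ov1}\gamma_{12\ov r}&=\tfrac c2\delta_{2r}+\ov{A^{12}_{1r}},\\
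-\p_{\ov1}\gamma_{11\ov r}&=c\,\delta_{1r}+\ov{A^{11}_{1r}},&-\p_{\ov2}\gamma_{12\ov r}&=\tfrac c2\delta_{1r}+\ov{A^{12}_{2r}}.
\end{align*}
As $A^{11}_{11}=0$ and $A^{12}_{21}=-A^{12}_{12}$, we obtain
$$LG=\tfrac14|P(e_1,e_2)|^2+Q-\tfrac34c^2+3cw.$$

{\em The term $LS$.} Again by \eqref{eq:jets}, at $p$ we have
\begin{align*}
\p_2\p_{\ov2}\big(g_{1\ov1}^2\big)&=-c+4w+\tfrac12|\lambda|^2,\\
-2\re\,\p_2\p_{\ov1}\big(g_{1\ov1}g_{1\ov2}\big)&=c+\tfrac12|\lambda|^2,\\
\tfrac12\,\p_1\p_{\ov1}\big(g_{1\ov1}g_{2\ov2}+g_{1\ov2}g_{2\ov1}\big)&=-\tfrac34c-w+\tfrac18|\lambda|^2.
\end{align*}
Their sum is $LS=-\frac34c+3w+\frac98|\lambda|^2$. In the equation $LG=c\,LS$ the terms in $c^2$ and $cw$ cancel, and \eqref{eq:key} remains.
\end{proof}

\begin{lemma}\label{lem:special}
Let $g$ be pluriclosed, and let $X$ be a unit vector such that $c\,\langle T(X,Y),\ov X\rangle=0$ for all $Y$.
\begin{enumerate}
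\item We have $P(X,Y)=0$ for all $Y$. Under any unitary frame with $e_1=X$, we have $A^{1k}_{1r}=0$ for all $k$ and $r$.
\item If $c\neq0$, then $T(X,Y)=0$ for all $Y$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The right side of \eqref{eq:key} vanishes for every frame with $e_1=X$. The linear functional $\mu(Y)=A^{11}_{1r}Y^r$ depends only on $X$, and $\mu(X)=0$. We may therefore choose the frame so that $\mu(e_r)=0$ for all $r\neq2$. Since $A^{12}_{22}=0$, the cross term in \eqref{eq:key} vanishes in this frame, and so each of the squares is zero. In particular $A^{11}_{21}=0$, which means that $\mu=0$.

Consequently the cross term vanishes in every frame with $e_1=X$. Thus $P(X,e_2)=0$ and $A^{12}_{1r}=0$ for every unit vector $e_2$ orthogonal to $X$. Together with $\mu=0$ and $P(X,X)=0$, this proves (1), because $P(X,Y)$ is linear in $Y$.

(2) Put $Z=T(X,Y)$ and $U=P(Y,X)$. By (1) and \eqref{eq:int},
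$$F(U,e_1)^{j\ell}+\tfrac32\,cZ^jZ^\ell=0.$$
Take $j=1$. We have $Z^1=0$ by assumption and $A^{1\ell}_{r1}=0$ by (1), so $\frac c2(U^1\delta_{1\ell}+U^\ell)=0$ for all $\ell$. Hence $U=0$, and the displayed equation then gives $Z=0$.
\end{proof}

Vectors as in Lemma \ref{lem:special} exist for a topological reason.

\begin{lemma}\label{lem:deg}
Every non-zero complex subspace $\mathcal V\subset T^{1,0}_pM$ contains a unit vector $X$ such that $\langle T(X,Y),\ov X\rangle=0$ for all $Y\in\mathcal V$.
\end{lemma}

\begin{proof}
For $X\in\mathcal V$, define $f(X)\in\mathcal V$ by requiring $\langle Y,\ov{f(X)}\rangle=\langle T(X,Y),\ov X\rangle$ for all $Y\in\mathcal V$. Then $f(X)$ is orthogonal to $X$, and $f(e^{\sqrt{-1}\theta}X)=f(X)$ for real $\theta$. Suppose that $f$ has no zero on the unit sphere $S^{2m-1}$ of $\mathcal V$. By the first property, the self-map $f/|f|$ of this sphere is homotopic to the identity. By the second, it factors through $\mathbb{CP}^{m-1}$ and so has degree zero. This is a contradiction.
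\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{thm3}}]
(1) Let $c\neq0$ and fix $p\in M$. Put $\mathcal K=\{X\in T^{1,0}_pM: T(X,\cdot)=0\}$, and suppose that $\mathcal K^\perp\neq0$. By Lemma \ref{lem:deg} there is a unit vector $X\in\mathcal K^\perp$ with $\langle T(X,Y),\ov X\rangle=0$ for all $Y\in\mathcal K^\perp$. The same equality holds trivially for $Y\in\mathcal K$. Lemma \ref{lem:special}(2) then gives $X\in\mathcal K$, which is absurd. So $T=0$ at every point, and $g$ is K\"ahler.

(2) Let $c=0$. Now Lemma \ref{lem:special}(1) applies to every unit vector. So $P=0$, and $A^{j\ell}_{ik}X^iY^k\ov{X^j}\,\ov{X^\ell}=0$ for all $X$ and $Y$. By polarization, $A=0$.

Consider the torsion-free connection $D=\nabla-\frac12T$. It preserves the complex structure, and on $T^{1,0}M$ it is given by $D_{\p_i}\p_k=g^{\ell\ov q}\gamma_{ik\ov q}\,\p_\ell$ and $D_{\p_{\ov j}}\p_k=0$. Its curvature $R^D$ on this bundle thus has no $(0,2)$ part, and the $(1,1)$ part vanishes by the last formula in \eqref{eq:jets}. By \eqref{eq:P}, the $(2,0)$ part satisfies $R^D_{YX}X=0$ for all $X$ and $Y$. So $R^D_{XY}Z$ is totally skew, and it vanishes by the first Bianchi identity. Hence $D$ is flat.

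Near any point we may therefore choose $D$-affine holomorphic coordinates, with $g_{k\ov\ell}(0)=\delta_{k\ell}$. In them $\gamma\equiv0$, that is, $\p_ig_{k\ov\ell}$ is skew in $i,k$. Then $\p_m\p_ig_{k\ov\ell}$ is symmetric in $m,i$ and skew in $i,k$, so it is zero, and so is its conjugate. The mixed derivative $\p_i\p_{\ov j}g_{k\ov\ell}$ is skew in both pairs, so it is zero by the pluriclosed condition. Thus all second derivatives of $g_{k\ov\ell}$ vanish, which proves \eqref{eq:model}.

Finally, suppose that $g$ is complete. The connections $D$ and $\nabla$ have the same geodesics. These have constant speed, so they are defined on all of $\mathbb R$. Let $V$ be a non-zero $D$-parallel vector field along one of them. By \eqref{eq:model}, $|V|^2$ is an affine function of the parameter. Being positive on $\mathbb R$, it is constant. Hence $Dg=0$, so $t=0$ in \eqref{eq:model}, and $g$ is K\"ahler and flat.
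\end{proof}

\end{document}
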